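# Threshold bounds for $bc\bar b\bar c$ tetraquark states with full color mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the $bc\bar b\bar c$ spectrum of the four-body color-exchange Hamiltonian without a diquark approximation. They hold for all quark masses and all $J^{PC}$, and for a class of interactions that includes the Cornell potential with chromomagnetic forces. The binding energy below the lowest two-meson threshold is at most the mean of those of two equal-mass tetraquarks. It is also at most $3/4$ of that of a molecule of four Abelian charges with the same masses. When the comparison systems are unbound, the bounds show that the spectrum starts exactly at the threshold. Published numerical results for these systems then exclude a bound $bc\bar b\bar c$ state in the color-Coulomb limit, at the physical mass ratio and at every other one.

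## I. Introduction

Whether four quarks can be lighter than two separate mesons is a basic question of exotic hadron spectroscopy. It is simplest for heavy quarks, where a potential description is available. The structures seen in the $J/\psi$-pair spectrum [1] have drawn attention to all fully heavy systems, including $bc\bar b\bar c$.

Wang, Qi, Zhang and Guo [2] solved Bethe-Salpeter equations for a color-antitriplet $bc$ diquark and its antidiquark. Over the parameter ranges considered, they found every $S$-wave state above its lowest two-meson threshold. Four-body calculations in specific potentials also find no bound state [3,4], while sum rules allow masses below $\eta_b\eta_c$ [5]. In the color-Coulomb limit, numerical studies find binding only for $QQ\bar Q'\bar Q'$ with very unequal masses [6,7].

Excluding a bound state requires a lower bound on the energy. Such bounds are known when the color state is frozen to $\bar 3\otimes3$ [8]. That restriction removes the two-meson states themselves, so it cannot decide stability. Hall-Post bounds with color mixing exist [9], but they lie below the threshold and cannot exclude binding.

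In this work, we obtain bounds with full color mixing that can reach the threshold exactly. The first is a Hamiltonian counterpart of the QCD mass inequalities [10]. Schwarz inequalities of this type for Euclidean four-quark correlators were given by Nussinov [11]. Our proof adapts the reflection-positivity argument of Kennedy, Lieb and Shastry and of Lieb [12]; Lieb also used a positivity condition on the potential for baryons [13]. The new points are the treatment of confining color-exchange forces and the application to hidden flavor, where both sides of the inequality have the same threshold. The second bound turns the analogy between tetraquarks and four-charge molecules [14,15] into an inequality for $bc\bar b\bar c$.

Section II contains the inequalities and their proofs. In Sec. III we combine them with published numerical results, and Sec. IV gives a summary. The positivity condition is checked for standard potentials in the Appendix.

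## II. The mass inequalities for the $bc\bar b\bar c$ system

### A. The Hamiltonian

We neglect annihilation and consider

$$
H=K+\sum_{i<j}G_{ij}V_{ij},\qquad K=\sum_i\Big(m_i+\frac{\mathbf p_i^2}{2m_i}\Big),\qquad G_{ij}=-\tfrac34\,T_i^aT_j^a, \tag{1}
$$

$$
V_{ij}=V(\mathbf r_{ij})+\sigma_i^k\sigma_j^l\,w^{kl}_{f_if_j}(\mathbf r_{ij}). \tag{2}
$$

Here $T^a=\lambda^a/2$ for a quark, $T^a=-\lambda^{a*}/2$ for an antiquark, and $f_i$ is the flavor. In a meson $G_{ij}=1$. The functions $V$ and $w$ are real, even, locally integrable and polynomially bounded at infinity. The kernel $w$ is symmetric in $k,l$ and in $f,f'$.

For sets $J=(\rho^a,\mu_f^{ak})$ of complex Schwartz functions, define the Hermitian form

$$
D(J,J')=\frac34\int d^3x\,d^3y\,\Big[-\rho^{a}(\mathbf x)^*V(\mathbf x-\mathbf y)\rho'^a(\mathbf y)+\mu_f^{ak}(\mathbf x)^*w^{kl}_{ff'}(\mathbf x-\mathbf y)\mu'^{al}_{f'}(\mathbf y)\Big]. \tag{3}
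$$

We assume throughout that a neutral source has nonnegative field energy:

$$
D(J,J)\ge0\quad\text{whenever}\quad\int d^3x\,\rho^a=0\ \text{ for all }a. \tag{4}
$$

This holds for the Coulomb, Cornell, logarithmic and usual power-law potentials, with smeared spin-spin and tensor forces (see the Appendix).

Let $M(\cdots)$ be the infimum of $\langle H\rangle$ over normalized color-singlet Schwartz wave functions of the listed particles, all treated as distinguishable. We assume that these infima are finite. Then $M(bc\bar b\bar c)$ is the bottom of the spectrum over all $J^{PC}$. Define

$$
\begin{aligned}
M_{\rm th}&=M(b\bar b)+M(c\bar c), & B&=M_{\rm th}-M(bc\bar b\bar c),\\
M_{4f}&=M(ff'\bar f\bar f'), & B_f&=2M(f\bar f)-M_{4f},
\end{aligned}\tag{5}
$$

where in the last line $f'$ is a distinguishable copy of $f$. The mean interaction between two color singlets vanishes, so $B\ge0$ and $B_f\ge0$.

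For $w=0$ the primes can be dropped. In that case $H$ commutes with the color-space exchange of the two quarks and with that of the two antiquarks. Each of the four symmetry classes becomes a Pauli-allowed state once each pair is given spin 0 or 1. Thus $M_{4b}$ and $M_{4c}$ are the lowest $bb\bar b\bar b$ and $cc\bar c\bar c$ masses.

### B. The tetraquark composed of two arbitrary clusters

**Theorem 1.** *Divide the particles of a color-singlet system into two sets $X$ and $Y$, with charge conjugates $\bar X$ and $\bar Y$. Then*

$$
2M(XY)\ge M(X\bar X)+M(Y\bar Y). \tag{6}
$$

*In particular,*

$$
M(bc\bar b\bar c)\ge\tfrac12(M_{4b}+M_{4c}),\qquad 0\le B\le\tfrac12(B_b+B_c). \tag{7}
$$

The sets need not be color singlets or spatially separated.

*Proof.* Let $\Theta$ be the antiunitary map from a cluster to its charge conjugate that complex conjugates the wave function and applies $i\sigma^y$ to every spin. It preserves $\mathbf r_i$ and reverses $\mathbf p_i$, $\boldsymbol\sigma_i$ and $T_i^a$. It therefore maps the Hamiltonian $h_X$ of a cluster, given by Eq. (1), to $h_{\bar X}$. Of the densities

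$$
\hat\rho^a(\mathbf x)=\sum_iT_i^a\delta(\mathbf x-\mathbf r_i),\qquad \hat\mu_f^{ak}(\mathbf x)=\sum_{i:\,f_i=f}T_i^a\sigma_i^k\delta(\mathbf x-\mathbf r_i),
$$

the first is odd under $\Theta$ and the second is even.

Finite sums of products of Schwartz functions are dense in Schwartz space, and the singlet projection preserves this class. It is enough to consider a normalized singlet $\Psi$ of this kind. Its Schmidt decomposition is

$$
\Psi=\sum_ns_n\,u_n\otimes\Theta v_n,\qquad s_n>0,\quad\sum_ns_n^2=1,
$$

with orthonormal Schwartz states $u_n$ of $X$ and $v_n$ of $\bar Y$. We introduce the normalized mirror states

$$
\Psi_X=\sum_ns_n\,u_n\otimes\Theta u_n,\qquad \Psi_Y=\sum_ns_n\,v_n\otimes\Theta v_n
$$

of the systems $X\bar X$ and $\bar YY$.

We first use color neutrality. Identify $u\otimes\Theta v$ with $|u\rangle\langle v|$, so that $\Psi$ becomes $Z=\sum_ns_n|u_n\rangle\langle v_n|$. Let $Q^a$ denote the total color charge of a cluster. Since $Q^a$ is odd under $\Theta$, the singlet condition reads $Q^aZ=ZQ^a$. Hence $Q^a$ commutes with $(ZZ^\dagger)^{1/2}$ and $(Z^\dagger Z)^{1/2}$. These operators represent $\Psi_X$ and $\Psi_Y$, which are therefore singlets.

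Moreover,

$$
\langle u_n|Q^a|u_{n'}\rangle=\langle v_n|Q^a|v_{n'}\rangle. \tag{8}
$$

For $s_n\ne s_{n'}$ both sides vanish by the commutation just shown. For $s_n=s_{n'}$, Eq. (8) is the $(n,n')$ matrix element of $Q^aZ=ZQ^a$ divided by $s_n$.

We next compute the energy. Let $J^u_{nn'}=\langle u_n|(\hat\rho,\hat\mu)|u_{n'}\rangle$, and define $J^v_{nn'}$ likewise. Antiunitarity gives

$$
\langle\Theta v_n|\hat\rho|\Theta v_{n'}\rangle=-\langle v_n|\hat\rho|v_{n'}\rangle^*,\qquad
\langle\Theta v_n|\hat\mu|\Theta v_{n'}\rangle=\langle v_n|\hat\mu|v_{n'}\rangle^*.
$$

The interaction between the clusters is $-\frac34\iint(\hat\rho_XV\hat\rho_Y+\hat\mu_Xw\hat\mu_Y)$. Therefore

$$
\langle H\rangle_\Psi=\sum_ns_n^2\big(\langle u_n|h_X|u_n\rangle+\langle v_n|h_{\bar Y}|v_n\rangle\big)-\sum_{n,n'}s_ns_{n'}\,{\rm Re}\,D(J^v_{nn'},J^u_{nn'}). \tag{9}
$$

The same formula gives the energy of $\Psi_X$ with $v$ replaced by $u$, and that of $\Psi_Y$ with $u$ replaced by $v$. Subtraction yields the identity

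$$
2\langle H\rangle_\Psi-\langle H\rangle_{\Psi_X}-\langle H\rangle_{\Psi_Y}=\sum_{n,n'}s_ns_{n'}\,D\big(J^u_{nn'}-J^v_{nn'},\,J^u_{nn'}-J^v_{nn'}\big). \tag{10}
$$

The individual sources need not be neutral, so their field energy can be negative in a confining potential. Their differences are neutral by Eq. (8). Condition (4) thus makes the right side of Eq. (10) nonnegative. Taking the infimum over $\Psi$ proves Eq. (6). The choice $X=(b\bar b)$, $Y=(c\bar c)$ gives Eq. (7). ∎

The choices $X=b$, $Y=\bar c$ and $X=Y=(b\bar c)$ give, respectively,

$$
\Delta\equiv2M(b\bar c)-M_{\rm th}\ge0,\qquad M(bb'\bar c\bar c')\ge M(bc\bar b\bar c). \tag{11}
$$

The first is the known meson inequality [10]. It shows that $M_{\rm th}$ is the lowest two-meson threshold.

Theorem 1 also holds for a neutral system of Abelian charges $e_i=\pm1$, with $G_{ij}=-e_ie_j$. In the proof one replaces $T_i^a$ by $e_i$ and drops the factor $3/4$.

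### C. The tetraquark compared with a molecule of four charges

Let $M_{\rm Ab}$ be the bottom of the spectrum of the Abelian system $(m_b^+m_c^+m_b^-m_c^-)$, with the same pair potentials (2). Its neutral pairs have the meson Hamiltonians, so we set $B_{\rm Ab}=M_{\rm th}-M_{\rm Ab}$.

**Theorem 2.** *Let $\Psi$ be a normalized color-singlet $bc\bar b\bar c$ state, and let $P_8$ be the probability that its $b\bar b$ pair is a color octet. Then*

$$
\langle H\rangle_\Psi\ge M_{\rm th}-\tfrac34B_{\rm Ab}+\tfrac38\,\Delta\,P_8. \tag{12}
$$

*In particular, $0\le B\le\frac34B_{\rm Ab}$.*

*Proof.* Label $b,c,\bar b,\bar c$ by $1,2,3,4$. As in Ref. [6], we use the nonorthogonal color basis

$$
|c_1\rangle=|\mathbf 1_{13}\mathbf 1_{24}\rangle,\qquad|c_2\rangle=|\mathbf 1_{14}\mathbf 1_{23}\rangle,\qquad\langle c_1|c_2\rangle=\tfrac13.
$$

On singlets $\sum_iT_i^a=0$. This gives $G_{13}=G_{24}$, $G_{14}=G_{23}$, $G_{12}=G_{34}$ and $G_{12}+G_{13}+G_{14}=1$. We also have $G_{13}|c_1\rangle=|c_1\rangle$ and $G_{14}|c_2\rangle=|c_2\rangle$, while $\langle G_{ij}\rangle=0$ for particles in different singlets. The matrices $\langle c_k|G_{ij}|c_l\rangle$ are therefore

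$$
G_{13}:\begin{pmatrix}1&\frac13\\ \frac13&0\end{pmatrix},\qquad
G_{14}:\begin{pmatrix}0&\frac13\\ \frac13&1\end{pmatrix},\qquad
G_{12}:\begin{pmatrix}0&-\frac13\\ -\frac13&0\end{pmatrix}.
$$

Set $W_1=V_{13}+V_{24}$, $W_2=V_{14}+V_{23}$ and $W_3=V_{12}+V_{34}$. Define the colorless operators

$$
h_k=K+W_k,\qquad A_k=K+W_1+W_2+W_3-2W_k.
$$

They satisfy $2h_1=A_2+A_3$ and $2h_2=A_1+A_3$.

Write $\Psi=\psi_1|c_1\rangle+\psi_2|c_2\rangle$ and $O[\psi]=\langle\psi|O|\psi\rangle$. The color matrices give

$$
\langle H\rangle_\Psi=h_1[\psi_1]+h_2[\psi_2]+\tfrac23\,{\rm Re}\,\langle\psi_1|A_3|\psi_2\rangle.
$$

Completing the square in the last term, we obtain

$$
3\langle H\rangle_\Psi=A_3[\psi_1+\psi_2]+A_2[\psi_1]+A_1[\psi_2]+h_1[\psi_1]+h_2[\psi_2]. \tag{13}
$$

With $\nu=\|\psi_1\|^2+\|\psi_2\|^2$, the normalization of $\Psi$ reads

$$
3=\|\psi_1+\psi_2\|^2+2\nu. \tag{14}
$$

Each $A_k$ is an Abelian Hamiltonian in which the pairs of $W_k$ carry like charges. Thus $A_2$ and $A_3$ both describe $(m_b^+m_c^+m_b^-m_c^-)$ and are bounded below by $M_{\rm Ab}$.

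The operator $A_1$ describes a different molecule, $(m_b^+m_b^+m_c^-m_c^-)$. We apply the Abelian form of Theorem 1 to it with $X=Y=(m_b^+m_c^-)$. Both mirror systems are $(m_b^+m_c^+m_b^-m_c^-)$, so $A_1\ge M_{\rm Ab}$ as well.

The operators $h_1$ and $h_2$ describe two free mesons, and their spectra start at $M_{\rm th}$ and $M_{\rm th}+\Delta$. The relation $2h_1=A_2+A_3$ then shows that $B_{\rm Ab}\ge0$.

Inserting these five bounds into Eq. (13) and using Eq. (14), we find

$$
3\big(\langle H\rangle_\Psi-M_{\rm th}\big)\ge-(3-\nu)B_{\rm Ab}+\Delta\|\psi_2\|^2.
$$

Since $\|\psi_1+\psi_2\|^2\le2\nu$, Eq. (14) implies $\nu\ge3/4$. The component of $\Psi$ orthogonal to $|c_1\rangle$ is $\psi_2(|c_2\rangle-\frac13|c_1\rangle)$, so $P_8=\frac89\|\psi_2\|^2$. This proves Eq. (12). ∎

Theorem 2 concerns the physical flavors and needs no distinguishable copies, even when spin forces are present.

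### D. The tetraquark composed of a diquark and an antidiquark

Projection on $\bar3\otimes3$, the color configuration of Ref. [2], replaces $G_{ij}$ by numbers $g_{ij}$. These equal $1/2$ within the diquark and within the antidiquark, and $1/4$ between them. We denote the corresponding infima by $\widetilde M$. The diquarks are not assumed to be pointlike.

**Theorem 3.** *In the $\bar3\otimes3$ configuration,*

$$
\widetilde M(bc\bar b\bar c)\ge\widetilde M(bb'\bar c\bar c')\ge\tfrac12\big(\widetilde M_{4b}+\widetilde M_{4c}\big)\ge M_{\rm th}. \tag{15}
$$

*Proof.* We repeat the proof of Theorem 1 with $\Theta$ equal to ordinary time reversal.

For the first inequality take $X=(b\bar c)$ and $Y=(c\bar b)$. The couplings between the clusters factorize as $g_{ij}=\sum_{a=\pm}q_i^aq_j^a$. Here $q_i^+=\sqrt{3/8}$ for every particle, while $q_i^-=\sqrt{1/8}$ for quarks and $-\sqrt{1/8}$ for antiquarks.

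Use $q_i^a$ in place of $T_i^a$ in the densities. The interaction between the clusters is now $+\iint(\hat\rho_XV\hat\rho_Y+\hat\mu_Xw\hat\mu_Y)$, with $\hat\rho$ even and $\hat\mu$ odd under $\Theta$. The two sign changes cancel, so Eqs. (9) and (10) hold with the factor $3/4$ dropped from $D$. Equation (8) holds because $Q^a$ is the same number in both clusters. The mirror systems are $bb'\bar c\bar c'$ and its charge conjugate, which have equal masses.

For the second inequality take $X=(bb')$ and $Y=(\bar c\bar c')$, with the single charge $q_i=1/2$. The mirror Hamiltonians are those defining $\widetilde M_{4b}$ and $\widetilde M_{4c}$.

The last inequality follows as in Ref. [8]. Since $\sum_{j\ne i}g_{ij}=1$, the equal-mass Hamiltonian is a sum of meson Hamiltonians with weights $g_{ij}$. These weights add up to 2, so $\widetilde M_{4f}\ge2M(f\bar f)$. ∎

Thus every diquark-antidiquark level lies at or above $M_{\rm th}$, for all parameters allowed by Eq. (4). The first inequality in Eq. (15) is opposite to the second one in Eq. (11). Freezing the color therefore reverses the ordering of the lowest $bc\bar b\bar c$ and $bb'\bar c\bar c'$ energies, so it is not a reliable guide to the full spectrum.

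## III. Numerical results

The theorems involve no numerical approximation. In this section we combine them with published results for the comparison systems; no new computation is reported.

Consider first the color-Coulomb limit, $V=-\alpha/r$ with $\alpha=4\alpha_s/3$ and $w=0$. This is the leading order of weakly coupled potential NRQCD. Here

$$
M_{\rm th}=2(m_b+m_c)-\frac{\alpha^2}{4}(m_b+m_c),\qquad\Delta=\frac{\alpha^2(m_b-m_c)^2}{4(m_b+m_c)}.
$$

**Physical mass ratio.** The comparison system of Theorem 2 is now a molecule of four unit charges. Numerical studies find that its binding disappears when the mass ratio exceeds about 2.2 [15,16]. The physical ratio, $m_b/m_c\approx3$, lies beyond this value. With $B_{\rm Ab}=0$, Eq. (12) gives

$$
M(bc\bar b\bar c)=M_{\rm th},\qquad\langle H\rangle_\Psi-M_{\rm th}\ge\frac{3\alpha^2(m_b-m_c)^2}{32(m_b+m_c)}\,P_8. \tag{16}
$$

There is then no bound state of any $J^{PC}$, and any octet admixture has a definite minimum cost in energy. The only numerical input comes from atomic physics.

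**All mass ratios.** By scaling, $B_f=\epsilon\,\alpha^2m_f$ for a single number $\epsilon$. Theorem 1 gives

$$
B\le\tfrac12\,\epsilon\,\alpha^2(m_b+m_c). \tag{17}
$$

The variational calculation of Ref. [6], which treats the quarks as distinguishable, finds no equal-mass bound state. The Monte Carlo calculation of Ref. [7] agrees. With $\epsilon=0$, Eq. (17) gives $B=0$ for every mass ratio. This also confirms the first part of Eq. (16) from independent input.

**Confining potentials.** For spin-independent color-exchange potentials, equal-mass tetraquarks are likewise reported to be unbound [14,15,17]. In any such model satisfying Eq. (4), the absence of $bb\bar b\bar b$ and $cc\bar c\bar c$ bound states implies $B=0$. No separate $bc\bar b\bar c$ calculation is needed.

**Spin forces.** Suppose a Hamiltonian of this class reproduces the $\eta_b$ and $\eta_c$ masses, so that $M_{\rm th}=12.383$ GeV. A state at 12.28 GeV, a central sum-rule value of Ref. [5], would then require $B_b+B_c\ge0.2$ GeV. Here $B_b$ and $B_c$ refer to the systems with distinguishable copies.

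The statements that the comparison systems are unbound are numerical findings, not theorems. If their binding energies are only known to be below some resolution $\delta$, our conclusion is $B\le\delta$ from Theorem 1 and $B\le3\delta/4$ from Theorem 2.

## IV. Summary and Discussion

For the color-exchange Hamiltonian with the positivity condition (4), we have proved

$$
0\le B(bc\bar b\bar c)\le\min\Big\{\tfrac12(B_b+B_c),\ \tfrac34B_{\rm Ab}\Big\}.
$$

This holds for all masses and all $J^{PC}$, with both color configurations, confinement and chromomagnetic forces included. A bound $bc\bar b\bar c$ state can exist only if an equal-mass tetraquark is bound and the corresponding Abelian molecule is bound too. Otherwise the spectrum starts exactly at the two-meson threshold.

Compared with Ref. [2], the diquark approximation and the restriction to chosen parameters and $S$ waves have been removed. Compared with the earlier rigorous bounds [8,9], color mixing is included and the threshold can be attained.

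The results have three limitations. First, we have not proved $B=0$ at the physical masses without numerical input. Second, with spin forces the bounds refer to the lowest threshold, $\eta_b\eta_c$, and the published inputs used above do not cover that case. Third, the inequalities do not determine widths. Reference [2] expects the states above threshold to be broad, whereas Ref. [4] finds small fall-apart widths, and deciding between them requires a treatment of the continuum.

## Appendix: The positivity properties of the kernels

The Gaussian $e^{-tr^2}$ has a positive Fourier transform, so $\iint\rho^*e^{-tr^2}\rho\ge0$. A constant in $V$ does not contribute when $\int\rho=0$. We use the representations

$$
-\frac1r=-\frac1{\sqrt\pi}\int_0^\infty\frac{dt}{\sqrt t}\,e^{-tr^2},\qquad
\ln r=\frac12\int_0^\infty\frac{dt}{t}\big(e^{-t}-e^{-tr^2}\big),\qquad
r^\beta=c_\beta\int_0^\infty\frac{dt}{t^{1+\beta/2}}\big(1-e^{-tr^2}\big),
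$$

where $c_\beta>0$ for $0<\beta<2$. They show that the first term of $D(J,J)$ is nonnegative for each of these potentials. The same holds for their positive combinations plus any constant, which includes the Cornell potential.

The second term is nonnegative if the Fourier transform $\tilde w^{kl}_{ff'}(\mathbf q)$ is a positive semidefinite matrix in the index pairs $(k,f)$ and $(l,f')$. Smeared one-gluon exchange has

$$
\tilde w^{kl}_{ff'}(\mathbf q)\propto\frac{e^{-q^2r_{ff'}^2/4}}{m_fm_{f'}}\Big(\delta^{kl}-\frac{q^kq^l}{q^2}\Big)
$$

with a positive coefficient. If the tensor force is omitted, the bracket is replaced by $\frac23\delta^{kl}$. Both spin matrices are positive semidefinite.

The flavor matrix is positive semidefinite when $2r_{bc}^2\ge r_{bb}^2+r_{cc}^2$. By concavity this holds for $r_{ff'}\propto(m_f^{-1}+m_{f'}^{-1})^\gamma$ with $0\le\gamma\le1/2$. That range includes a common smearing radius and the AL1 potential [18].
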